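\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bk}[2]{\langle #1|#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\!\langle #2|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}

\begin{document}

\title{Quantum jumps without perfect repeatability:\\ Optimal bounds on the symmetry breaking induced by information transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zurek showed that states which leave distinct records, and survive intact, must be orthogonal. We determine how much of this symmetry breaking remains when no state survives intact. Let a $d$-level system interact arbitrarily with an environment. We prove that the outcomes of a single measurement account for the records in all subsystems of the environment, with errors whose \emph{sum} is $O(d)$ for any given input entangled with a reference, and $O(d^2)$ in diamond norm. Both bounds are optimal, and neither depends on the number or size of the subsystems. In particular, each of $n$ identical records is within $O(d/n)$ of one prepared from a measurement outcome. Earlier bounds independent of the size of the records decayed as $n^{-1/2}$. When the records are approximately repeatable, the outcome states can also be chosen exactly orthogonal, with an error bounded by a power of the repeatability defect.
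\end{abstract}

\maketitle

\section{Introduction: Records and Outcomes}

A quantum measurement ends with one item from a fixed list of outcomes, although the superposition principle gives no state precedence over another. Zurek [1] traced this list to the transfer of information. Suppose that a unitary interaction records two states without changing them, $\ket v\ket{A_0}\to\ket v\ket{A_v}$ and $\ket w\ket{A_0}\to\ket w\ket{A_w}$. Then
\begin{equation}
\bk vw\,\bigl(1-\bk{A_v}{A_w}\bigr)=0 , \label{zurek}
\end{equation}
so distinct records require orthogonal originals. The argument was later extended to mixed states [2,3].

Three postulates enter Eq.~(\ref{zurek}): (i) \emph{states are vectors in a Hilbert space}, with tensor products describing composite systems; (ii) \emph{evolution is unitary}; and (iii) \emph{measurements are perfectly repeatable}. The third is an idealization. We keep (i) and (ii), so that a system initially uncorrelated with its environment passes information to it through a quantum channel. We first drop (iii) altogether, and use only the fact that the environment has many parts. We then restore (iii) in an approximate form. Errors will be measured by trace distance, whose operational meaning rests on Born's rule. Unlike Ref.~[1], we take that rule as given.

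Brand\~ao, Piani, and Horodecki [4] discovered that spreading information over many subsystems is enough to select a preferred measurement, up to an error. Qi and Ranard [5] strengthened their theorem: for a $d$-level system, all but $O(d^5\ln d/\epsilon^2)$ subsystems hold records that one measurement explains to accuracy $\epsilon$ in diamond norm.

Our aim is to find the true size of this error. We show that the errors of all subsystems have a bounded sum, and we find its dependence on $d$ up to a constant factor. The number of exceptional subsystems falls to $O(d^2/\epsilon)$, or to $O(d/\epsilon)$ for a given input. The first count is optimal for $\epsilon\lesssim1/d$, and the second for all $\epsilon\le1/4$. The orthogonality theorem of Ref.~[1] is recovered in the limit of infinitely many records. Finally, we show that orthogonal outcome states persist when repeatability is imperfect and the records are mixed.

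\section{Amplification and symmetry breaking}

Let the system $\cS$ have dimension $d\ge2$, and let a channel $\Lambda$ carry it into an environment $\cE=\cE_1\dots\cE_n$. The subsystems have arbitrary finite dimensions, and one of them may be what remains of $\cS$. A \emph{fragment} $F$ is a nonempty set of subsystems, and $\Lambda_F$ is the channel obtained by discarding the rest. A \emph{jump model} is a family of measure-and-prepare channels
\begin{equation}
J_F(\rho)=\sum_x\Tr(M_x\rho)\,\sigma_{F,x} .
\end{equation}
The states $\sigma_{F,x}$ are arbitrary, but the measurement (POVM) $\{M_x\}$ is the same for all fragments. It supplies the list of outcomes.

To compare two channels we apply them to a purification $\phi_\rho$ of an input $\rho$, with a $d$-level reference $\cS'$. The trace distance of the outputs is [6]
\begin{equation}
\delta_\rho(\Lambda,J)=\tfrac12\bigl\|({\rm id}\otimes(J-\Lambda))(\phi_\rho)\bigr\|_1
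=\max_{0\le K\le\rho^T\otimes1}\Tr\bigl[K\,{\rm Choi}(J-\Lambda)\bigr], \label{dist}
\end{equation}
where the Choi operator is unnormalized. The diamond distance is $\delta_\diamond=\max_\rho\delta_\rho$. The last expression shows that $\delta_\rho$ is concave in $\rho$, and that $\delta_\diamond\le d\,\delta_{1/d}$, where $1/d$ denotes the maximally mixed input.

Fragments may overlap, so we count them with weights. A \emph{$k$-packing} assigns weights $c_F\ge0$ to the fragments with $|F|\le k$ so that $\sum_{F\ni i}c_F\le1$ for every subsystem $i$. The basic example has $k=1$ and all weights equal to one.

\medskip\noindent{\bf Theorem 1.} \emph{For every channel $\Lambda$, input $\rho$, and $k\ge1$, there is a jump model such that every $k$-packing satisfies}
\begin{equation}
\sum_Fc_F\,\delta_\rho(\Lambda_F,J_F)\le C\,d\,k,\qquad C=10^3 . \label{main}
\end{equation}

We reduce this to a lower bound on the spectrum of an entanglement witness. We then prove that bound by showing that its best constant $f$ obeys $f\le O(d)+f/2$.

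\medskip\emph{Reduction to a witness.}
For an operator $H$ on $\mathbb C^d\otimes{\mathcal H}_\cE$ and a vector $e\in\mathbb C^d$, write $H(e)=\bra eH\ket e$, which is an operator on $\cE$. Let $\cP_k$ be the convex set of operators on $\cE$ of the form
\begin{equation}
P=t\,1+\sum_{|F|\le k}P_F,\qquad t\ge0,\quad P_F\ge0,\quad\sum_{F\ni i}\|P_F\|\le1\ \text{ for all } i,
\end{equation}
where $P_F$ acts on $F$ alone. We shall prove that, for Hermitian $H$,
\begin{equation}
H(e)\in\cP_k\ \text{ for all unit vectors } e\quad\Longrightarrow\quad H\ge-Cdk . \label{witness}
\end{equation}

To see that (\ref{witness}) implies Theorem 1, put $\omega=({\rm id}\otimes\Lambda)(\phi_\rho)$, with marginals $\omega_F$ on $\cS'F$ and $\rho'$ on $\cS'$. Every decomposition $\rho'=\sum_xp_x\kb{e_x}{e_x}$ is produced from $\phi_\rho$ by some POVM on $\cS$ [7]. Hence every family $\tau_F=\sum_xp_x\kb{e_x}{e_x}\otimes\sigma_{F,x}$ built on such a decomposition comes from a jump model. These families form a compact convex set. So do the families $(K_F)$ of operators on $\cS'F$ with $0\le K_F\le c_F$ for some $k$-packing. The largest value of the left side of (\ref{main}) is $\max_K\sum_F\Tr K_F(\tau_F-\omega_F)$. By the minimax theorem it suffices to find, for each fixed $(K_F)$, a family $(\tau_F)$ that makes this sum at most $Cdk$.

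Let $\ell(e)=\sum_F\lambda_{\min}(K_F(e))$. The minimum of $\sum_F\Tr K_F\tau_F$ is the minimum of $\sum_xp_x\ell(e_x)$ over decompositions of $\rho'$. This is a convex, lower semicontinuous function of $\rho'$, and so it is the supremum of its affine minorants. It thus equals $\sup\Tr L\rho'$, taken over Hermitian $L$ on $\cS'$ with $\bra eL\ket e\le\ell(e)$ for all unit $e$. For any such $L$, the operator $H=\sum_FK_F-L\otimes1$ has
$$H(e)=\bigl(\ell(e)-\bra eL\ket e\bigr)+\sum_F\bigl[K_F(e)-\lambda_{\min}(K_F(e))\bigr]\in\cP_k .$$
By (\ref{witness}), $\Tr L\rho'-\sum_F\Tr K_F\omega_F=-\Tr H\omega\le Cdk$, as required.

We turn to the proof of (\ref{witness}). Fix all the Hilbert spaces, and let $f\ge0$ be the smallest number such that, for every $k$, the hypothesis of (\ref{witness}) implies $H\ge-fk$. This number is finite. Indeed, the normalized partial trace $\bar H$ of $H$ over $\cE$ is positive, and $\|H(e)-\bra e\bar H\ket e\|\le n$. Polarization then bounds $\|H-\bar H\otimes1\|$ in terms of $n$ and $d$. We must show that $f\le Cd$.

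\medskip\emph{Commutators.}
The first step bounds a commutator of positive sums by the sums themselves. If $P\in\cP_j$ and $Q\in\cP_k$, then
\begin{equation}
T_\pm=jP+kQ\pm i[P,Q]\ \in\ 3(j+k)\,\cP_{j+k} . \label{comm}
\end{equation}
To prove this, note that for $0\le A,B\le1$ we have $A+B\pm i[A,B]\ge(A\pm iB)^\dagger(A\pm iB)\ge0$ and $\|[A,B]\|\le1$. Put $p_F=\|P_F\|$ and $q_G=\|Q_G\|$. Then $T_{FG}=q_GP_F+p_FQ_G\pm i[P_F,Q_G]$ is positive, acts on $F\cup G$, and has norm at most $3p_Fq_G$. Let $\mu_F\le j$ be the sum of $q_G$ over all $G$ that meet $F$, and let $\nu_G\le k$ be the sum of $p_F$ over all $F$ that meet $G$. Up to a nonnegative constant,
$$T_\pm=\sum_{F\cap G\ne\emptyset}T_{FG}+\sum_F(j-\mu_F)P_F+\sum_G(k-\nu_G)Q_G .$$
Every term is positive. The terms whose fragment contains $i$ have total norm at most $\sum_{F\ni i}p_F(j+2\mu_F)+\sum_{G\ni i}q_G(k+2\nu_G)\le3(j+k)$. This proves (\ref{comm}).

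Now fix $k$ and an operator $H$ that satisfies the hypothesis of (\ref{witness}). For unit vectors $u,e$ put
$$X=\bra eH\ket u,\qquad Y=H(e),\qquad W=\tfrac12\bigl[H(u)+H(e)\bigr].$$
Define $\alpha_0=1$ and $\alpha_m=(m\alpha_{m-1}+1)/(3m+3)$, so that $\alpha_m\le1/3$ for $m\ge1$. Let $\cZ_m=\cZ_m(u,e)$ be the set of averages $\Ex[zP]$ over finitely supported random pairs $(z,P)$ with
$$z\in\mathbb C,\quad|z|\le1,\qquad P\in\cP_{(m+1)k},\qquad\Ex P=\alpha_mW .$$
This set is convex, and is closed under multiplication by complex numbers of modulus at most one.

The four operators $H(u),Y,X,X^\dagger$ lie in $2\cZ_0$. For the first two, let $P$ be $H(u)$ or $H(e)$ with equal probability, and let $z$ be $0$ or $1$. For $X$, put $u_l=u+i^le$ with $l=0,\dots,3$, and take $z=i^l$ and $P=H(u_l/|u_l|)$ with probability $|u_l|^2/8$. Conjugating $z$ gives $X^\dagger$.

Next, $[\cZ_{m-1},\cZ_0]\subset3(m+1)k\,\cZ_m$. To check this, represent the two operators by independent pairs $(z,P)$ and $(z',Q)$, apply (\ref{comm}) with $j=mk$, and choose the sign $\varsigma=\pm$ uniformly. The commutator equals $\Ex[-i\varsigma zz'\,T_\varsigma]$, and $T_\varsigma/[3(m+1)k]$ lies in $\cP_{(m+1)k}$ and has mean $\alpha_mW$. By induction, for any $B_0,\dots,B_m\in\{H(u),Y,X,X^\dagger\}$,
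\begin{equation}
[B_m,\dots,[B_1,B_0]\dots]\ \in\ 2\,(6k)^m(m+1)!\ \cZ_m . \label{nested}
\end{equation}

The constant $f$ converts such statements, made one vector $e$ at a time, into operator inequalities. Fix $u$, and suppose that a Hermitian $Z$ has $Z(e)\in\cZ_m(u,e)$ for every unit $e$. Then $N=\frac12\alpha_m[H+1\otimes H(u)]-Z$ satisfies $N(e)=\Ex[(1-{\rm Re}\,z)P]\in2\cP_{(m+1)k}$. The definition of $f$ gives
\begin{equation}
Z\le\tfrac12\alpha_m\bigl[H+1\otimes H(u)\bigr]+2(m+1)kf . \label{boot}
\end{equation}

\emph{Curvature.}
Let $w(a)$ be a positive definite operator on $\cE$ that depends smoothly on $a\in\mathbb C^d$. With $\partial_\beta=\partial/\partial a_\beta$ and $\bar\partial_\alpha=\partial/\partial\bar a_\alpha$, its curvature is the Hermitian operator on $\mathbb C^d\otimes{\mathcal H}_\cE$ with blocks
$$\Theta[w]_{\alpha\beta}=w^{-1/2}\bigl(\bar\partial_\alpha w\;w^{-1}\,\partial_\beta w-\bar\partial_\alpha\partial_\beta w\bigr)w^{-1/2}.$$
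For any fixed vector $\Psi=\sum_\alpha\ket\alpha\Psi_\alpha$ the definition gives
\begin{equation}
\bra\Psi w^{1/2}\,\Theta[w]\,w^{1/2}\ket\Psi=\Bigl\|w^{-1/2}\sum_\beta\partial_\beta w\,\Psi_\beta\Bigr\|^2-\sum_{\alpha,\beta}\bar\partial_\alpha\partial_\beta\bra{\Psi_\alpha}w\ket{\Psi_\beta} . \label{bochner}
\end{equation}
This is an elementary case of the Bochner--Kodaira identity [8]. The last term is a total derivative, so the curvature is nonnegative on average, even when $\Psi$ is entangled. We now show that $\Theta=\Theta[e^{-H(a)}]$ is close to $H$ for small $a$.

Write $a=\sqrt r\,u$ with $|u|=1$, so that $H(a)=rH(u)$, and abbreviate $Z_s=e^{-sH(a)}Ze^{sH(a)}$. Along a unit vector $e$ we have $H(a+\zeta e)=H(a)+\sqrt r(\bar\zeta X+\zeta X^\dagger)+|\zeta|^2Y$. For $w=e^{-H(a+\zeta e)}$ at $\zeta=0$, Duhamel's expansion gives
\begin{align*}
w^{-1/2}(\partial_{\bar\zeta}w)w^{-1/2}&=-\sqrt r\int X_s\,ds,\qquad
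w^{-1/2}(\partial_{\zeta}w)w^{-1/2}=-\sqrt r\int(X^\dagger)_s\,ds,\\
w^{-1/2}(\partial_{\bar\zeta}\partial_\zeta w)w^{-1/2}&=-\int Y_s\,ds+r\iint_{s<t}\bigl(X_s(X^\dagger)_t+(X^\dagger)_sX_t\bigr)\,ds\,dt,
\end{align*}
where $s$ and $t$ range over $[-\frac12,\frac12]$. In the curvature the products combine into a commutator:
\begin{equation}
\Theta(e)=\int Y_s\,ds+r\iint_{s>t}\bigl[X_s,(X^\dagger)_t\bigr]\,ds\,dt . \label{theta}
\end{equation}

Put $\hat H=\frac12(H_{1/2}+H_{-1/2})$, and let $Z$ be either $\Theta-\hat H$ or $H-\hat H$. At fixed $u$, it has a convergent expansion $Z=\sum_{m\ge1}r^mZ^{(m)}$ with Hermitian coefficients. Since $[X_s,(X^\dagger)_t]=([X_{s-t},X^\dagger])_t$, each $Z^{(m)}(e)$ is a linear combination of the commutators (\ref{nested}). The double integral has area $\frac12$, and $|t|+|s-t|\le\frac32$, so it contributes coefficients of total modulus at most $\frac12(\frac32)^{m-1}/(m-1)!$. The terms containing $Y$ contribute at most $2^{-m}/m!$, and only for even $m$. The total is at most $2^{m-2}/(m-1)!$. Therefore
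$$r^mZ^{(m)}(e)\in b_m\cZ_m,\qquad b_m=\tfrac12m(m+1)\gamma^m,\qquad\gamma=12kr .$$
Restrict $r$ to $r\le R=1/(96k)$, so that $\gamma\le1/8$. Applying (\ref{boot}) at each order and summing, we obtain
\begin{equation}
Z\le\kappa\bigl[H+1\otimes H(u)\bigr]+\kappa'kf \label{close}
\end{equation}
for both choices of $Z$, with the same constants
$$\kappa=\frac12\sum_{m\ge1}\alpha_mb_m\le\frac{\gamma}{6(1-\gamma)^3}\le\frac\gamma4,\qquad
\kappa'=2\sum_{m\ge1}(m+1)b_m=\frac{4\gamma+2\gamma^2}{(1-\gamma)^4}\le7.3\,\gamma .$$

\emph{Averaging.}
Suppose that $H\Psi=-\lambda\Psi$ with $\lambda>0$. Let $\av\cdot$ denote expectation in the normalized vector proportional to $e^{-H(a)/2}\Psi$. This is an eigenvector of $H_{1/2}$ with eigenvalue $-\lambda$, and $H_{-1/2}=(H_{1/2})^\dagger$, so $\av{\hat H}=-\lambda$. By (\ref{close}), both $\av H$ and $\av\Theta$ are at most
$$U=-\lambda+\kappa\av H+\kappa\av{H(u)}+\kappa'kf .$$
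Substituting $\av H\le U$ gives $(1-\kappa)U\le-\lambda+\kappa\av{H(u)}+\kappa'kf$. Since $\kappa\le1/32$ and $H(u)\ge0$,
\begin{equation}
\av\Theta\le-\lambda+\tfrac13\gamma\av{H(u)}+8\gamma kf=-\lambda+4k\av{H(a)}+kf\,r/R . \label{point}
\end{equation}

Now take $w=(R-r)^{d+1}e^{-H(a)}$ for $r<R$, and $w=0$ elsewhere. This function is twice continuously differentiable and has compact support, so the last term of (\ref{bochner}) integrates to zero. For $r<R$, the scalar factor adds to the curvature the matrix
$$(d+1)\Bigl[\frac1{R-r}+\frac{\kb aa}{(R-r)^2}\Bigr]\le\frac{(d+1)R}{(R-r)^2}.$$
If we draw $a$ with density proportional to $\bra\Psi w\ket\Psi$, Eq.~(\ref{bochner}) therefore yields
\begin{equation}
0\le\Ex\av\Theta+\Ex\,\frac{(d+1)R}{(R-r)^2} . \label{avg}
\end{equation}

Given $u$, the density of $r$ is proportional to $r^{d-1}(R-r)^{d+1}g(r)$, where $g(r)=\bra\Psi e^{-rH(u)}\ket\Psi$ is nonincreasing. The mean of an increasing function of $r$ is thus at most its mean for constant $g$, which is a beta integral. Also $\av{H(a)}=-rg'/g$, whose mean is found by integrating by parts. We get
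$$\Ex\,r\le\frac R2,\qquad\Ex\,\frac{(d+1)R}{(R-r)^2}\le\frac{4d+2}R,\qquad\Ex\av{H(a)}=d-\Ex\,\frac{(d+1)r}{R-r}\le d .$$
Equations (\ref{point}) and (\ref{avg}) now give $\lambda/k\le388d+192+f/2$. Taking the supremum over $H$ and $k$, and using the finiteness of $f$, we conclude that $f\le776d+384\le10^3d$. This proves (\ref{witness}) and Theorem 1.

\medskip\emph{Consequences.}
With $k=1$, Theorem 1 gives a jump model for each of the bounds
\begin{equation}
\sum_{i=1}^n\delta_\rho(\Lambda_i,J_i)\le Cd,\qquad\qquad\sum_{i=1}^n\delta_\diamond(\Lambda_i,J_i)\le Cd^2 . \label{sums}
\end{equation}
The second follows by choosing $\rho=1/d$, and its model does not depend on the input. At most $Cd/\epsilon$ subsystems in the first case, and $Cd^2/\epsilon$ in the second, have error above $\epsilon$.

For general $k$, take $\rho=1/d$ and a maximal disjoint collection of fragments with $|F|\le k$ and $\delta_\diamond(\Lambda_F,J_F)>\epsilon$. With unit weights it is a $k$-packing, so it covers at most $Cd^2k^2/\epsilon$ subsystems. Every fragment of size at most $k$ that avoids these subsystems has error at most $\epsilon$.

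When the subsystems have equal dimensions, we can form the average record channel $\bar\Lambda=\frac1n\sum_i\Lambda_i$. By (\ref{sums}) and convexity, for each $\rho$ some measure-and-prepare channel $J$ has $\delta_\rho(\bar\Lambda,J)\le Cd/n$. Such channels form a compact convex set, and $\delta_\rho$ is concave in $\rho$ and convex in $J$. The minimax theorem provides a single $J$ with
\begin{equation}
\delta_\diamond(\bar\Lambda,J)\le Cd/n . \label{sym}
\end{equation}
There is also a version for states, since every state of $\cS'\cE$ has the form $({\rm id}\otimes\Lambda)(\phi_\rho)$. \emph{A bipartite state with an extension to $n$ copies of one party is within trace distance $Cd/n$ of a separable state, where $d$ is the dimension of the other party.}

The conclusion of Ref.~[1] is the limit $n\to\infty$ of (\ref{sym}). Repeat the interaction that led to Eq.~(\ref{zurek}) with $n$ fresh copies of the apparatus. Then $\bar\Lambda$ sends $v$ to $A_v$ and $w$ to $A_w$. By compactness, some measure-and-prepare channel does the same exactly. A pure state is a mixture only of itself, so if the two records differ, no outcome can occur for both inputs. The inputs are then perfectly distinguishable, and $\bk vw=0$.

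\medskip\emph{Optimality.}
The totally antisymmetric state of $d$ systems of dimension $d$ is the standard example of shared entanglement [9,10]. Regard one system as the reference, so that the state defines a channel with $d-1$ outputs. Send these outputs to one of $j$ banks of receivers, chosen at random, and leave the other receivers in an additional vacuum level. All $n=j(d-1)$ channels $\Lambda_i$ are the same. The swap of the reference with a receiver, set to zero on the vacuum, has norm one and expectation $-1/j$. On separable states its expectation is nonnegative. Hence every measure-and-prepare $J$ has
\begin{equation}
\delta_{1/d}(\Lambda_i,J)\ge\frac1{2j}=\frac{d-1}{2n} .
\end{equation}
So Eq.~(\ref{sym}), the first bound in (\ref{sums}), and the count $Cd/\epsilon$ are optimal up to constants.

The factor $k$ in (\ref{main}) is also needed. Take $j=1$ and $k\ge2$. Encode each output into shares labelled by the edges of a complete graph on $k+1$ vertices, so that the $k$ edges at any vertex recover it [11]. Such a code exists because quantum secret sharing is possible for any monotone access structure without two disjoint authorized sets [12]. Giving each of these fragments weight $\frac12$ makes the left side of (\ref{main}) at least $(d-1)(k+1)/4$.

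The factor $d^2$ in (\ref{sums}) requires a different example. Choose integers $1\le m\le d-1$ and $j\ge m$. Label $n=dmj$ subsystems by $(p,l,t)$, with $p\in\mathbb Z_d$, $1\le l\le m$, and $1\le t\le j$. Each consists of a qubit and a classical register. Let $\ket{\rm vac}$ have all qubits in $\ket0$, and let $\ket{W_{pl}}$ be the uniform superposition of a single excitation among the $j$ qubits $(p,l,\cdot)$. The channel has one Kraus operator for each $p$. It writes $p$ in every register, acts by
$$\ket p\mapsto\sqrt{1-\frac m{2j}}\,\ket{\rm vac},\qquad\ket{p+l}\mapsto\frac1{\sqrt{2j}}\,\ket{W_{pl}}\quad(1\le l\le m),$$
and annihilates the other basis states. These operators define a trace-preserving map.

Test subsystem $(p,l,t)$ with the input $(\ket{pp}+\ket{qq})/\sqrt2$, where $q=p+l$. When the register reads $p$, measure
$$\kb{q0}{q0}+\kb{p1}{p1}-\kb{p0}{q1}-\kb{q1}{p0}$$
on the reference and the qubit, and otherwise output zero. This observable has norm one and a positive partial transpose, so it is nonnegative on separable states. In our state its diagonal terms contribute at most $1/(4j)$, and its off-diagonal terms at most $-1/(2j)$. Every subsystem therefore has $\delta_\diamond(\Lambda_i,J)\ge1/(8j)$ for every measure-and-prepare $J$. For $m=d-1$,
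\begin{equation}
\sum_i\delta_\diamond(\Lambda_i,J_i)\ge d(d-1)/8 .
\end{equation}
For $\epsilon<1/8$, take the largest $j<1/(8\epsilon)$ and $m=\min\{j,d-1\}$. Then $\Omega(\min\{d/\epsilon^2,d^2/\epsilon\})$ subsystems have error above $\epsilon$.

\medskip\emph{Earlier bounds.}
Bae and Ac\'in [13] showed that distributing a state symmetrically to infinitely many receivers amounts to a measurement. Finite versions with a $1/n$ rate are known [9,14,15], but their constants grow with the dimension of a \emph{receiver}, which for a piece of the environment is enormous. The entropic arguments of Refs.~[4,5] remove that dependence at the price of a slower rate. In place of our counts $O(d^2/\epsilon)$ and $O(d/\epsilon)$, Ref.~[5] gives $O(d^5\ln d/\epsilon^2)$ and $O(d^3\ln d/\epsilon^2)$.

For extendible states, the closest result we know is due to Jeronimo, Wu, and Xu [16]. In terms of the dimension $d$ of the party that is not copied, their bound is $\frac12\sqrt{(d-1)/n}$ for Bose-symmetric extensions and $\frac12\sqrt{(d^2-1)/n}$ for general ones. The rate $d/n$ is, up to a constant, the square of the better of these. Bounds logarithmic in $d$ hold for restricted classes of measurements [17], but not for trace distance.

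Like Ref.~[16], we begin by passing to a witness. The passage from positivity on product vectors to positivity on all vectors is familiar in complex geometry as the comparison of Griffiths and Nakano positivity [8]. Complex geometry has been applied to de Finetti theorems in a different way by Rao [18]. The step that makes our bound independent of the environment is (\ref{boot}), where the inequality being proved controls its own error terms.

\medskip\emph{Imperfect repeatability.}
Theorem 1 cannot make the outcomes orthogonal, since the result of any POVM can be copied. For that we need some form of postulate (iii). Describe an apparatus by a channel from $\cS$ to $\cS\cA$. Let $\Gamma$ be its marginal on $\cS$, and from now on let $\Lambda$ be its marginal on $\cA$. Successive fresh copies of the apparatus receive the records $\Lambda,\Lambda\Gamma,\Lambda\Gamma^2,\dots$. Define the \emph{repeatability defect} by
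$$\eta=\delta_\diamond(\Lambda\Gamma,\Lambda).$$
A small defect means only that the second record resembles the first. The records may be mixed, and the state of $\cS$ may change substantially.

\medskip\noindent{\bf Theorem 2.} \emph{(a) Some measure-and-prepare channel $J$ has $\delta_\diamond(\Lambda,J)\le\sqrt{2Cd\eta}$. (b) There are orthonormal states $s_1,\dots,s_l$ of $\cS$ and a POVM $\{M_1,\dots,M_l\}$ such that}
\begin{equation}
J(\rho)=\sum_{j=1}^l\Tr(M_j\rho)\,\Lambda(\kb{s_j}{s_j})\qquad\text{\emph{satisfies}}\qquad\delta_\diamond(\Lambda,J)=O(d^5\eta^{1/5}), \label{orth}
\end{equation}
\emph{with a universal implied constant.}

\medskip
Part (b) says that the record looks as if the system had first jumped to one of a set of orthogonal states.

The triangle inequality gives $\delta_\diamond(\Lambda\Gamma^t,\Lambda)\le t\eta$. Applying (\ref{sym}) to $n$ successive records gives $\delta_\diamond(\Lambda,J)\le Cd/n+(n-1)\eta/2$, and $n=\lceil\sqrt{2Cd/\eta}\,\rceil$ proves (a). In both parts $\eta$ is used only as an upper bound on the defect, so the case $\eta=0$ follows by compactness.

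For (b), put $\theta=\eta^{1/5}$. We may assume $0<\theta\le1/d$, since $\delta_\diamond\le1$. We first choose coordinates for the records. The image under $\Lambda$ of the Hermitian operators is a real space of dimension $q\le d^2$. By Auerbach's lemma and the Hahn--Banach theorem, there are Hermitian $O_1,\dots,O_q$ on $\cA$, of norm at most one, with $\|\tau\|_1\le\sum_\mu|\Tr O_\mu\tau|$ on that space. Let $\bx(\rho)\in\mathbb R^q$ have components $\Tr O_\mu\Lambda(\rho)$. As $\rho$ ranges over states, these vectors fill a compact convex set $\mathcal K$ inside the Euclidean ball of radius $d$.

Run the apparatus $N=\lceil\theta^{-2}\rceil$ times. On record $t$, choose $\mu$ uniformly and measure $\{(1\pm O_\mu)/2\}$. Let $\by_t$ be $\pm q$ times the $\mu$th coordinate vector. Given the past, $\by_t$ has mean $\bx(\rho_t)$, where $\rho_t$ is the conditional state of $\cS$ before run $t$, and $\Ex\rho_t=\Gamma^{t-1}(\rho)$. Let $\bar\by$ and $\bar\bx\in\mathcal K$ be the time averages of $\by_t$ and $\bx(\rho_t)$. Orthogonality of martingale increments and the bound on $\Lambda\Gamma^t-\Lambda$ give
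\begin{equation}
\Ex|\bar\by-\bar\bx|^2\le q^2/N\le d^4\theta^2,\qquad|\Ex\bar\bx-\bx(\rho)|\le dN\eta\le2d\theta^3 . \label{mart}
\end{equation}

For each unit $\nu\in\mathbb R^q$, select a state $v$ that maximizes $\nu\cdot\bx+\theta|\bx|^2$. By convexity $v$ can be taken pure. Since $\nu\cdot\bx(v)\ge\max_{\mathcal K}\nu\cdot\bx-\theta d^2$, every point of $\mathcal K$ is within $\theta d^2$ of the closed convex hull of the selected points $\bx(v)$. Maximality also gives
$$\theta\,|\bar\bx-\bx(v)|^2\le-\bigl(\nu+2\theta\bx(v)\bigr)\cdot\bigl(\bar\bx-\bx(v)\bigr).$$
With input $v$, Eq.~(\ref{mart}) then yields $\Ex|\bar\bx-\bx(v)|^2\le6d\theta^2$, and hence $\Ex|\bar\by-\bx(v)|^2\le4d^4\theta^2$.

For a unit vector $\xi\in\mathbb R^q$, let $B$ be the observable of $\cS$ with $\Tr B\rho=\xi\cdot\bx(\rho)$. Let $B'$ be the observable with $\Tr B'\rho=\Ex\,\xi\cdot\bar\by$. By (\ref{mart}), $\|B-B'\|\le2d\theta^3$. The second moment of a POVM dominates the square of its first moment (Kadison's inequality), so $\|(B'-\xi\cdot\bx(v))v\|\le2d^2\theta$. Every selected state is thus an approximate eigenvector of every such $B$:
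\begin{equation}
\|(B-\xi\cdot\bx(v))\,v\|\le\Delta,\qquad\Delta=3d^2\theta . \label{eigen}
\end{equation}
For two selected states, take $\xi$ along $\bx(v)-\bx(w)$ and evaluate $\bra vB\ket w$ in two ways. The result is a stable counterpart of Eq.~(\ref{zurek}):
\begin{equation}
|\bk vw|\;|\bx(v)-\bx(w)|\le2\Delta .
\end{equation}

Take a maximal family $v_1,\dots,v_l$ of selected states whose vectors $\bx(v_j)$ are at least $4d\Delta$ apart. Their overlaps are at most $1/(2d)$. Any $d+1$ of them would have an invertible Gram matrix, so $l\le d$. Let $V$ be the matrix with columns $v_j$, and put $G=V^\dagger V$, so that $\|G-1\|\le\frac12$. The columns $s_j$ of $S=VG^{-1/2}$ are orthonormal.

This orthogonalization changes the records little. Let $D$ be diagonal with entries $\xi\cdot\bx(v_j)$. By (\ref{eigen}), $\|BV-VD\|\le\sqrt d\,\Delta$. Since $V^\dagger BV$ is Hermitian, $\|[G,D]\|\le2\|V\|\sqrt d\,\Delta$. The power series of $G^{-1/2}$ about $1$ gives $\|[G^{-1/2},D]\|\le\sqrt2\,\|[G,D]\|$. Hence
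$$BS-SD=(BV-VD)G^{-1/2}+V[D,G^{-1/2}]$$
has norm $O(\sqrt d\,\Delta)$. As $\xi$ was arbitrary, $|\bx(s_j)-\bx(v_j)|=O(\sqrt d\,\Delta)$. By maximality of the family, all of $\mathcal K$ lies within $O(d^3\theta)$ of the polytope $\Pi={\rm conv}\{\bx(s_j)\}$.

To define $\{M_j\}$, perform the $N$ measurements, write the point of $\Pi$ nearest to $\bar\by$ as $\sum_jp_j\bx(s_j)$, and announce $j$ with probability $p_j$. Projection onto $\Pi$ is a contraction, so that point is within $|\bar\by-\bar\bx|+O(d^3\theta)$ of $\bar\bx$. By (\ref{mart}),
$$\Bigl|\sum_j\Tr(M_j\rho)\,\bx(s_j)-\bx(\rho)\Bigr|=O(d^3\theta).$$
The choice of the $O_\mu$ gives $\|J(\rho)-\Lambda(\rho)\|_1=O(d^4\theta)$ for every state $\rho$. Expanding an entangled input in its Schmidt basis costs a further factor of at most $2d$. This proves (\ref{orth}).

At $\eta=0$, Theorem 2 can also be read off from the known structure of the fixed points of a channel [19]. Its content is the stability of that conclusion. Janssens and Maassen [20] bound the coherence left after imperfect transfer of a \emph{given} observable, whereas here the outcome states must be found. Kitaev [21] analyzes channels with $\Gamma^2\approx\Gamma$, a condition on the whole state, whereas ours constrains only the record. The use of martingales for repeated measurements is standard; see Ref.~[22].

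\section{Discussion}

The symmetry breaking found in Ref.~[1] has two parts, with different origins. The existence of one list of outcomes, common to all observers, needs only linear evolution and an environment with many parts. The orthogonality of the outcome states needs repeatability, and approximate repeatability is enough.

For quantum Darwinism [23], Eq.~(\ref{sums}) limits the total departure from a classical description that individual subsystems can display. That total may be concentrated in a few subsystems or spread thinly over many, but it stays bounded as the environment grows. The theorem does not guarantee that the records are informative, since a scrambling interaction leaves nearly blank ones. Nor does it select one outcome from the list.

Several quantitative questions remain open. The constant $C=10^3$ is crude, and earlier estimates can be numerically better for small $d$ or moderate $n$. In diamond norm with $\epsilon\gg1/d$, we have only placed the largest possible number of exceptional subsystems between $\Omega(d/\epsilon^2)$ and $O(d^2/\epsilon)$. For overlapping fragments our excluded set has size $O(d^2k^2/\epsilon)$, against $O(kd^5\ln d/\epsilon^2)$ in Ref.~[5], so the older bound is better once $k\gtrsim d^3\ln d/\epsilon$. That work also constructs its measurement, while ours comes from a minimax argument.

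We do not claim that the exponents in Theorem 2 are optimal, although the power of $\eta$ in (\ref{orth}) cannot exceed $1/3$. To see this, measure a qubit weakly along a random Pauli axis, with Kraus operators $\sqrt{(1\pm t\sigma_\mu)/6}$. The record depends on the state at order $t$, and the state is depolarized at order $t^2$, so $\eta=O(t^3)$. The possible records fill a three-dimensional body of width of order $t$. Mixtures of two orthogonal states reach only a segment of it, which leaves an error of order $t$.

\bigskip
\noindent{References:}
\smallskip

\noindent [1] W. H. Zurek, {\it Phys. Rev.} A {\bf 76}, 052110 (2007); quant-ph/0703160.

\noindent [2] W. H. Zurek, {\it Phys. Rev.} A {\bf 87}, 052111 (2013); arXiv:1212.3245.

\noindent [3] S. Luo, {\it Phys. Lett.} A {\bf 374}, 1350 (2010).

\noindent [4] F. G. S. L. Brand\~ao, M. Piani, and P. Horodecki, {\it Nat. Commun.} {\bf 6}, 7908 (2015); arXiv:1310.8640.

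\noindent [5] X.-L. Qi and D. Ranard, {\it Quantum} {\bf 5}, 555 (2021); arXiv:2001.01507. We quote the sharper variants given after their Theorems 1 and 2.

\noindent [6] J. Watrous, {\it The Theory of Quantum Information} (Cambridge University Press, 2018).

\noindent [7] L. P. Hughston, R. Jozsa, and W. K. Wootters, {\it Phys. Lett.} A {\bf 183}, 14 (1993).

\noindent [8] J.-P. Demailly, {\it Complex Analytic and Differential Geometry} (Institut Fourier, Grenoble, 2012), Chap. VII.

\noindent [9] M. Christandl, R. K\"onig, G. Mitchison, and R. Renner, {\it Commun. Math. Phys.} {\bf 273}, 473 (2007).

\noindent [10] P. D. Johnson and L. Viola, {\it Phys. Rev.} A {\bf 88}, 032323 (2013).

\noindent [11] P. Hayden and A. May, {\it J. Phys.} A {\bf 49}, 175304 (2016).

\noindent [12] D. Gottesman, {\it Phys. Rev.} A {\bf 61}, 042311 (2000).

\noindent [13] J. Bae and A. Ac\'in, {\it Phys. Rev. Lett.} {\bf 97}, 030402 (2006).

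\noindent [14] G. Chiribella and G. M. D'Ariano, {\it Phys. Rev. Lett.} {\bf 97}, 250503 (2006).

\noindent [15] M. Navascu\'es, M. Owari, and M. B. Plenio, {\it Phys. Rev.} A {\bf 80}, 052306 (2009).

\noindent [16] F. G. Jeronimo, P. Wu, and H. Xu, {\it Optimal Quantum de Finetti Theorems via Argmax Rounding}, arXiv:2608.02590 (2026).

\noindent [17] F. G. S. L. Brand\~ao, M. Christandl, and J. Yard, {\it Commun. Math. Phys.} {\bf 306}, 805 (2011); F. G. Jeronimo, P. Wu, and H. Xu, {\it A Quantum de Finetti Theorem for Full LOCC}, arXiv:2612.22902 (2026).

\noindent [18] S. Rao, {\it A unified approach to quantum de Finetti theorems and SoS rounding via geometric quantization}, arXiv:2411.04057 (2024).

\noindent [19] G. Lindblad, {\it Lett. Math. Phys.} {\bf 47}, 189 (1999).

\noindent [20] B. Janssens and H. Maassen, {\it Information Transfer Implies State Collapse}, quant-ph/0602140 (2006).

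\noindent [21] A. Kitaev, {\it Almost-idempotent quantum channels and approximate $C^*$-algebras}, arXiv:2405.02434 (2024).

\noindent [22] M. Bauer and D. Bernard, {\it Phys. Rev.} A {\bf 84}, 044103 (2011).

\noindent [23] W. H. Zurek, {\it Nature Phys.} {\bf 5}, 181 (2009); arXiv:0903.5082.

\end{document}
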